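# The scheme classifies structurally stable diffeomorphisms beyond the Morse–Smale case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatti, Grines and Pochinka proved that an orientation-preserving Morse–Smale diffeomorphism of a closed orientable 3-manifold is determined up to topological conjugacy by its scheme, an orbit space carrying two laminations. We prove that the same invariant is complete for all structurally stable 3-diffeomorphisms whose basic sets are zero-dimensional or are one-dimensional attractors or repellers. A refinement of the scheme is complete for every structurally stable 3-diffeomorphism outside two families that were already classified. No orientability is needed. Both results hold in every dimension $n\ge3$ for codimension-one saddles, with arbitrary heteroclinic intersections.

## 1. Introduction

### Known results

The theorem of Bonatti, Grines and Pochinka [BGP] is, to my knowledge, still the most general classification by schemes in dimension 3. In dimension $n\ge4$, Morse–Smale diffeomorphisms with codimension-one saddles have been classified in the absence of heteroclinic intersections [GGP, GGPM].

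Structurally stable diffeomorphisms with infinite non-wandering set were treated on surfaces by Bonatti and Langevin [BL]. In dimension 3 there are classifications of:

- Anosov diffeomorphisms, by Franks and Newhouse [F, N];
- diffeomorphisms with a two-dimensional expanding attractor or contracting repeller, by Grines and Zhuzhoma [GZ], whose orientability hypothesis is automatic by [ZM];
- diffeomorphisms all of whose basic sets are two-dimensional [GLMP].

Medvedev and Zhuzhoma [MZ] give a conjugacy criterion for a wider class. It assumes a conjugacy on a full neighbourhood of a global attractor or repeller. Constructing such a conjugacy is the main problem solved here.

### New results

For $n\ge3$, let $\mathcal S_n$ be the class of $C^1$ structurally stable diffeomorphisms $f$ of closed connected $n$-manifolds $M$ whose basic sets have index (unstable dimension) $0$, $1$, $n-1$ or $n$. Structural stability is equivalent to Axiom A with strong transversality [Rb, Rs, M]. The class $\mathcal S_3$ contains **all** structurally stable diffeomorphisms of closed connected 3-manifolds.

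Let $\Omega_i$ be the union of the basic sets of index $i$. As in [BGP], put
$$A=\Omega_0\cup W^u(\Omega_1),\qquad R=\Omega_n\cup W^s(\Omega_{n-1}),\qquad V=M\setminus(A\cup R),$$
$$\Gamma^s=W^s(\Omega_1)\cap V,\qquad \Gamma^u=W^u(\Omega_{n-1})\cap V .$$
The last two sets are codimension-one laminations in $V$. Their leaves are the components of the intersections of invariant manifolds with $V$. Objects attached to a second diffeomorphism $f':M'\to M'$ carry a prime. A map $\varphi$ is *equivariant* if $\varphi f=f'\varphi$.

If $\dim(A\cup R)\le n-2$, then $V$ is connected and dense. The quotient $\hat V=V/f$ is a closed manifold, and the covering $V\to\hat V$ defines an epimorphism $\eta:\pi_1(\hat V)\to\mathbb Z$. The **scheme** of $f$ is $(\hat V,\eta,\hat\Gamma^s,\hat\Gamma^u)$, where hats denote quotients by $f$. An *equivalence* of schemes is a homeomorphism $\hat\varphi:\hat V\to\hat V'$ with $\eta'\hat\varphi_*=\eta$ that carries each lamination onto the corresponding one, leaves to leaves.

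**Theorem A.** *Let $f,f'\in\mathcal S_n$, and suppose that $A\cup R$ and $A'\cup R'$ have topological dimension at most $n-2$. Then $f$ and $f'$ are topologically conjugate if and only if their schemes are equivalent.*

For Morse–Smale diffeomorphisms the leaves are the path components of the laminations, so our notion of equivalence is that of [BGP]. Thus Theorem A contains their theorem. It also covers, in every dimension $n\ge 3$, all Morse–Smale diffeomorphisms with codimension-one saddles.

When $A\cup R$ is larger, one stable manifold may split into several leaves, and we must record how these fit together. Call a set $E\subset\Gamma^s\times\Gamma^s$ **$s$-bounded** if it is relatively compact in $V\times V$ and
$$\sup_{(x,y)\in E}d(f^kx,f^ky)\to0\qquad(k\to+\infty).$$
Define $u$-bounded subsets of $\Gamma^u\times\Gamma^u$ using $f^{-1}$. These notions do not depend on the metric of $M$.

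The **full scheme** consists of $(V,f|_V,\Gamma^s,\Gamma^u)$ and these two families of sets. An equivalence of full schemes is an equivariant homeomorphism $\varphi:V\to V'$ such that $\varphi$ and $\varphi^{-1}$ preserve both laminations and both families.

**Theorem B.** *Let $f,f'\in\mathcal S_n$, and suppose that $V$ and $V'$ are dense. Then $f$ and $f'$ are topologically conjugate if and only if their full schemes are equivalent. Given an equivalence $\varphi$ and an open invariant neighbourhood $\mathcal O\subset V$ of $\Gamma^s\cup\Gamma^u$, the conjugacy can be chosen equal to $\varphi$ on $V\setminus\mathcal O$.*

**Corollary C.** *Let $f$ be a structurally stable diffeomorphism of a closed connected 3-manifold.*

1. *If every basic set is zero-dimensional, or is a one-dimensional attractor or repeller, then $f$ satisfies the hypothesis of Theorem A.*
2. *It satisfies the hypothesis of Theorem B unless it is Anosov or has a two-dimensional expanding attractor or contracting repeller.*

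The exceptions in (2) are classified in [F, N, GZ, ZM]. Hence every structurally stable 3-diffeomorphism is now covered by a complete invariant. Part (1) includes all Smale diffeomorphisms, which are $C^0$-dense in the diffeomorphism group and occur in every isotopy class [SS].

Section 8 shows that neither the dimension hypothesis nor the index hypothesis can be dropped from Theorem A. We do not address which abstract schemes are realized.

### Method

The proof in [BGP] treats finitely many saddles one at a time and uses 3-manifold topology. We treat all index-one basic sets, together with the orbits joining them, as one hyperbolic set. We first extend $\varphi$ to its stable lamination. We then insert collars along the finitely many boundary leaves. The remaining discontinuities lie on a family of arcs, which we shrink to points.

The classical ideas used are Robbin's compatible bundles [Rb], the invariant section argument of Hirsch and Pugh [HP], the boundary points of Newhouse and Palis [NP], uniqueness of collars (compare the last proposition of [BGP]), and Bing's shrinking of decompositions (see [D]).

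## 2. Preliminaries

We use the standard theory of hyperbolic sets and filtrations [S]. A conjugacy preserves all the objects defined above, which proves necessity in Theorems A and B. By structural stability we may therefore assume that $f$ and $f'$ are $C^\infty$. In Sections 2–6, $V$ and $V'$ are dense. Write
$$W=W^s(\Omega_1),\qquad A_1=W^u(\Omega_1),\qquad K=W\cap A,\qquad B=W^s(\Omega_0)\setminus\Omega_0 .$$

By strong transversality, the index cannot increase along a connecting orbit. The filtration theorem then shows that $(A,R)$ is an attractor–repeller pair. We have $M\setminus R=\Omega_0\sqcup B\sqcup W$. Thus $W=\Gamma^s\sqcup K$ is closed in $M\setminus R$, and $K$ is compact.

Choose a continuous $\chi:M\to[0,1]$ equal to $1$ near $A$ and to $0$ near $R$. Put
$$\tau=\sum_{k\ge0}(\chi\circ f^k-1)+\sum_{k<0}\chi\circ f^k .$$
This is a continuous map $M\to[-\infty,\infty]$ with $\tau f=\tau+1$, $\tau^{-1}(\infty)=A$ and $\tau^{-1}(-\infty)=R$. In particular $V/f$ is a closed manifold. For every equivariant homeomorphism $\varphi:V\to V'$, the invariant function $\tau'\varphi-\tau$ is bounded. The set $W_+=W\cap\{\tau\ge0\}$ is compact and forward invariant.

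**The set $K$ is hyperbolic of index 1.** We recall the standard argument. At each point of $K$ the tangent spaces of the stable and unstable manifolds are complementary, so no nonzero vector has a bounded full orbit. By compactness there is $m$ such that every nonzero $v\in T_KM$ has an iterate $Df^jv$, with $|j|\le m$, at least twice as long as $v$. For a stable vector, $S(v)=\sup_{j\ge0}|Df^jv|$ therefore satisfies $S(Df^mv)\le S(v)/2$. This gives uniform exponential contraction. The unstable case is symmetric.

Since $W\cap A=K$, the set $K$ has local product structure. Hence, for each $\varepsilon>0$, we have $W\cap\{\tau\ge T\}\subset\bigcup_{x\in K}W^s_\varepsilon(x)$ for large $T$. It follows that $W$ is a codimension-one lamination whose leaves are the stable manifolds.

Fix $\lambda<1$ larger than all contraction rates of the hyperbolic sets under consideration, for $f^{\pm1}$ and $f'^{\pm1}$, and use adapted metrics. We need three facts.

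**(F1)** On each compact subset of $W$, vectors $v$ tangent to leaves satisfy $|Df^kv|\le C\lambda^k|v|$ for $k\ge0$.

**(F2)** If $E$ is $s$-bounded and $\varepsilon>0$, then for large $k$ every pair in $(f\times f)^kE$ lies in some $W^s_\varepsilon(x)$ with $x\in K$. In particular, $\sup_E d(f^kx,f^ky)\le C\lambda^k$.

**(F3)** Let $U$ be an open neighbourhood of $K$. For large $T$, the set $Q=\{\tau\ge T\}\setminus U$ misses $W$, so it is a compact subset of $W^s(\Omega_0)$. Thus $f^k(Q)$ converges uniformly to $\Omega_0$, and $\|Df^k\|\le C\lambda^k$ on $Q$.

## 3. A transverse foliation

**Lemma 1.** *Let $\mathcal O\subset V$ be an open invariant neighbourhood of $\Gamma^s$. There are an open invariant set $N$, with $W\cup A_1\subset N\subset\mathcal O\cup A_1$, and a continuous, invariant, uniquely integrable line field $\ell$ on $N$ with the following properties. It is transverse to $W$ and tangent to the unstable manifolds on $A_1$. For every compact $Z\subset N$,*
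$$\|Df^{-k}|\ell_z\|\le C_Z\lambda^k\qquad(z\in Z,\ k\ge0).\tag{1}$$

*Proof.* **Step 1: a contracted Lipschitz hyperplane field.** Near $K$, choose the adapted metric and a smooth orthogonal splitting $\tilde E^s\oplus\tilde E^u$ close to the hyperbolic splitting. Write $Df_x=\begin{pmatrix}a&b\\c&e\end{pmatrix}$. Here $\|a\|<\lambda$, $|e|>\lambda^{-1}$, and $b,c$ are as small as we wish.

The pullback of the graph of $\sigma:\tilde E^s_{fx}\to\tilde E^u_{fx}$ is the graph of
$$G_x(\sigma)=(e-\sigma b)^{-1}(\sigma a-c).$$
The map $G_x$ sends the unit ball into the unit ball. Its Lipschitz constant there is at most $\|a\|/|e|+o(1)$ as $b,c\to0$. Since $\tilde E^u$ is a line, $\|Df_x\|\le|e|+o(1)$. We may therefore arrange that $\operatorname{Lip}(G_x)\,\|Df_x\|\le\mu<1$.

Let $\beta:M\to[0,1]$ be smooth, equal to $1$ near $K$, and supported close to $K$. Define smooth sections by $\sigma_0=0$ and $\sigma_{j+1}(x)=\beta(x)G_x(\sigma_j(fx))$. They converge uniformly, and
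$$\|\nabla\sigma_{j+1}\|\le\mu\|\nabla\sigma_j\|+C.$$
So the limit is Lipschitz. Its graph $H$ equals $E^s$ on $K$. On a small neighbourhood $U$ of $K$ it satisfies $Df(H_x)=H_{fx}$ and $\|Df|H\|\le\lambda$.

Take $T$ and $Q$ from (F3). An orbit starting in $U\cap\{\tau\ge T\}$ stays in $U$ until it enters $Q$. Hence $\|Df^k|H\|\le C\lambda^k$ on $U\cap\{\tau\ge T\}$.

Consider the orbits in $V$ whose points with $T\le\tau\le T+2$ all lie in $U$. They form an open invariant neighbourhood of $\Gamma^s$. Transporting $H$ from $\{T<\tau<T+2\}$ gives an invariant, locally Lipschitz hyperplane field $H^s$ on this neighbourhood. It satisfies $\|Df^k|H^s\|\le C\lambda^k$ with $C$ locally uniform. In particular, it is tangent to $\Gamma^s$. Applying the construction to $f^{-1}$ gives a field $H^u$ near $\Gamma^u$.

**Step 2: the line field in $V$.** Work in $\hat V$, with any smooth metric. Near $\hat\Gamma^s\cap\hat\Gamma^u$ we have $H^s\ne H^u$, by strong transversality. There, let $\ell_1$ be the orthogonal complement of $H^s\cap H^u$ in $H^u$.

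Lines transverse to $H^s$ form an affine bundle, so a cutoff function interpolates between $\ell_1$ and $(H^s)^\perp$. On a small enough neighbourhood of $\hat\Gamma^s$ we obtain a Lipschitz line field that is transverse to $H^s$ and lies in $H^u$ near every point of $\hat\Gamma^u$ in its domain. Let $\ell$ be its lift to $V$.

Estimate (1) holds locally in this domain. Near $\Gamma^u$ this follows from $\ell\subset H^u$. Every other point lies in the basin of a source.

Choose an open invariant neighbourhood $N_0\subset\mathcal O$ of $\Gamma^s$ whose closure in $V$ lies in the domain of $\ell$. Put $N=N_0\cup A_1$, and on $A_1$ let $\ell$ be the tangent line of the unstable manifold.

**Step 3: $N$ is open and $\ell$ is continuous.** Take a neighbourhood $U$ of $K$ with a closed, forward invariant unstable cone field, and take $T,Q$ from (F3). Let $z_k\to z\in A_1$. Since $z\notin\Omega_0$, there is $j_0$ such that, for large $k$,
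$$f^{-j}z_k\in U\quad\text{whenever } j\ge j_0\text{ and }\tau(f^{-j}z_k)\ge T.\tag{2}$$

Suppose $z_k\in V$. Write $z_k=f^{m_k}w_k$ with $0\le\tau(w_k)<1$, so that $m_k\to\infty$. Along a subsequence, $w_k\to w$. The point $w$ is not in $B$, since otherwise $z_k$ would approach $\Omega_0$. So $w\in\Gamma^s$, and eventually $z_k\in N_0$. This proves that $N$ is open.

The line $\ell_w$ is transverse to $W^s(w)$, so its sufficiently high iterates lie in the interior of the cone. Fix one such iterate; the same then holds for $w_k$ when $k$ is large. By (2), for each $j\ge j_0$ the line $\ell_{f^{-j}z_k}$ lies in the cone for large $k$. If instead $z_k\in A_1$, the same conclusion follows from (2), because sufficiently negative iterates of $\ell_{z_k}$ lie in the cone.

Thus any limit of the lines $\ell_{z_k}$ has all its backward iterates of order at least $j_0$ in the cone. Only $T_zW^u(z)$ has this property, so $\ell$ is continuous.

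**Step 4: estimate (1) and uniqueness.** By continuity, $\|Df^{-1}|\ell\|\le\lambda$ on a neighbourhood $U\subset N$ of $K$. Take $T$ from (F3) for this $U$, and let $Z\subset N$ be compact. As in (2), after a bounded number of steps the backward orbit of $z\in Z$ stays in $U$ for as long as $\tau\ge T$. Its first point with $\tau<T$, if there is one, lies in a fixed compact subset of $\overline{N_0}\cap V$, where Step 2 applies. This proves (1).

By (1), compact integral arcs shrink under backward iteration. An arc meeting $A_1$ therefore has a backward iterate inside a one-dimensional local unstable manifold. All other integral arcs lie in $N_0$, where $\ell$ is locally Lipschitz. This gives unique integrability. ∎

From now on, *arc* means an integral arc of $\ell$. By (1), **every arc lies in one unstable manifold**. In particular, it lies entirely in $A_1$ or entirely in $V$.

Every point of $W$ has a neighbourhood $U\cong D\times(-1,1)$, with $D$ an open $(n-1)$-disc, in which the verticals are arcs and $W\cap U=D\times Y$ is a union of plaques. To get one, take a flow box of $\ell$ and straighten the plaques, which are disjoint graphs. We call $U$ a *box*, and always take it relatively compact in a larger box. The components of $U\setminus W$ are *slabs*. Boxes have two properties that we use repeatedly.

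**(B1)** $V\cap U=D_0\times(-1,1)$ for an open dense set $D_0\subset D$. In particular, $V$ meets each plaque in a dense subset.

**(B2)** A connected subset of $U$ contained in countably many leaves lies in one plaque. Indeed, its projection to $Y$ is countable and connected.

## 4. Extension to the stable lamination

**Lemma 2.** *Under the hypotheses of Theorem A, an equivalence of schemes lifts to an equivalence of full schemes.*

*Proof.* The condition on $\eta$ gives an equivariant lift $\varphi:V\to V'$. By symmetry it suffices to show that $\varphi$ preserves $s$-boundedness. Let $E$ be $s$-bounded. We may assume that $E$ is compact, and argue near one pair $(x,y)\in E$. By (F2), after iterating we may assume that each pair of $E$ near $(x,y)$ lies in a plaque of a fixed box $U$.

A set of dimension at most $n-2$ does not disconnect a connected $n$-manifold [HW, Ch. IV]. So the set $D_0$ in (B1) is connected, and $x$ and $y$ are joined by a leafwise path in $V$. Nearby pairs of $E$ are joined by uniformly nearby leafwise paths in $V$.

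By (B2), the images of these paths split into a fixed number of pieces, each lying in a plaque of one of finitely many boxes. Now (F1) shows that the image pairs form an $s$-bounded set. ∎

**Lemma 3.** *If $\varphi$ is an equivalence of full schemes, then $\varphi|_{\Gamma^s}$ extends to a homeomorphism $W\to W'$.*

*Proof.* On $M'$ put $\Delta(x,y)=\sup_{k\ge0}\lambda^{-k}d(f'^kx,f'^ky)\in[0,\infty]$. This function satisfies the triangle inequality, dominates $d$, and obeys $\Delta(f'x,f'y)\le\lambda\Delta(x,y)$.

Let $L=\max\|Df\|$. Choose $\delta>0$ so that leafwise paths of length at most $(L+3)\delta$ that meet $W_+$ stay in $\{\tau\ge-1\}$. By (B1) and compactness, there is $T\ge1$ such that each $x\in W_+$ is within leafwise distance $\delta$ of a point $\sigma(x)\in\Gamma^s$ with $\tau(\sigma x)\le T$. The map $\sigma$ need not be continuous.

Let $E$ consist of the pairs of points of $\Gamma^s\cap\{\tau\le T+1\}$ that are joined by a leafwise path of length at most $(L+3)\delta$ meeting $W_+$. It is $s$-bounded by (F1). Applying (F2) to its image gives $\Delta(\varphi x,\varphi y)\le C$ for $(x,y)\in E$.

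For $x\in\Gamma^s\cap W_+$ put $e(x)=\Delta(\varphi x,\varphi\sigma x)$. If $\tau(x)<1$, then $e(x)\le C$. Since $(f\sigma x,\sigma fx)\in E$, we also have $e(fx)\le\lambda e(x)+C$. Hence $e\le C/(1-\lambda)$.

Let $x_k\in\Gamma^s$ converge to $x\in K$, and fix $m$. For large $k$, choose $v_k\in\Gamma^s$ within leafwise distance $2\delta$ of $f^{-m}x_k$, with $v_k\to\sigma(f^{-m}x)$. Then $(\sigma f^{-m}x_k,v_k)\in E$ for large $k$, so
$$d(\varphi x_k,f'^m\varphi v_k)\le\lambda^m\Big(C+\frac C{1-\lambda}\Big).$$
The sequence $f'^m\varphi v_k$ converges and $m$ is arbitrary, so $\varphi x_k$ is a Cauchy sequence. Its limit lies in $K'$, because $\tau'(\varphi x_k)\to\infty$.

Since $\Gamma^s$ is dense in $W$, we obtain a continuous extension. The extension of $\varphi^{-1}$ is its inverse. ∎

## 5. Gaps, collars and shrinking

This section concerns $f$ alone.

Let $\xi=(x,e)$, where $x\in W$ and $e$ is an orientation of $\ell_x$. We call $x$ the *foot* of $\xi$. Let $\gamma_\xi(s)$ be the ray of $\ell$ leaving $x$ in direction $e$, parametrized by length. The *depth* of $\xi$ is the supremum of those $s\ge0$ for which $\gamma_\xi((0,s])$ is defined and misses $W$.

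Let $\Sigma$ be the set of $\xi$ of positive depth. In a box, positivity depends only on the plaque and the side. Since leaves are simply connected, $\Sigma$ is a disjoint union of copies of leaves, and we give it the leaf topology. The map $f$ acts on $\Sigma$, and depth is bounded below on compact subsets of $\Sigma$. Write $\Sigma=\Sigma_K\sqcup\Sigma_V$ according to whether the foot lies in $K$ or in $V$. By (B1), $\Sigma_V$ is open and dense.

A **gap** is a compact arc of positive length with endpoints in $W$ and interior in $B$. Its two *ends* are the inward directions at its endpoints. They are distinct elements of $\Sigma$, even if the endpoints coincide. By transversality, the ends of gaps form an open set $G\subset\Sigma$, and a gap depends continuously on its end. Let $\iota:G\to G$ exchange the two ends.

**Lemma 4.**

(a) *For compact $Z\subset W$ and $a>0$, the elements with foot in $Z$ and depth at least $a$ form a relatively compact subset of $\Sigma$.*

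(b) *$\Sigma$ has finitely many components, each containing exactly one periodic point. Let $P\subset\Sigma_K$ be the set of these points. There is a continuous $\rho_0:\Sigma\to(0,\infty]$ such that $\rho_0f=2\rho_0$, $\rho_0^{-1}(\infty)=P$, and $\{\rho_0\ge a\}$ is compact for all $a>0$.*

(c) *The ray of each $\xi\in P$ is a whole unstable separatrix lying in $B$. Moreover, $\Sigma_K\setminus P\subset G\subset\Sigma\setminus P$.*

*Proof.* (a) Take a sequence of such elements. We may assume that their feet converge inside a box and that they all point upwards. Their heights $t_k\in Y$ satisfy $(t_k,t_k+b)\cap Y=\emptyset$ for a fixed $b>0$. So $t_k$ is eventually constant, and the sequence converges in $\Sigma$.

(b) The map $f$ expands short unstable arcs at $K$. So there is $a>0$ such that, for every $\xi\in\Sigma_K$, the depth of $f^k\xi$ is at least $a$ for all large $k$. Every component of $\Sigma$ meets $\Sigma_K$. By (a), all sufficiently high iterates of any given component belong to one fixed finite collection of components. Since $f$ permutes the components, there are only finitely many.

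Each component is thus a copy of the stable manifold of a periodic point, and a power of $f$ contracts it to that point. Take $\rho_0=2^{\tau_0}$, where $\tau_0$ is constructed like $\tau$.

(c) A separatrix is the union of the iterates of any initial segment under a power of $f$. This gives the first assertion and $G\cap P=\emptyset$.

An element of $\Sigma_K$ of small enough depth is an end of a gap. So if $\xi\in\Sigma_K\setminus G$, depth is bounded below along its full orbit. By (a), this orbit is relatively compact, which forces $\rho_0(\xi)=\infty$. ∎

**Lemma 5 (collars).** *Let $\rho_0$ be any function as in Lemma 4(b), and put $\rho=\theta\rho_0$. For all small $\theta>0$ there is a continuous map*
$$c:\{(\xi,y)\in\Sigma\times[0,\infty):y\le3\rho(\xi)\}\to N$$
*with the following properties.*

(a) *We have $fc(\xi,y)=c(f\xi,2y)$. The map $c(\xi,\cdot)$ injectively parametrizes an initial part of $\gamma_\xi$, which lies in $B$ for $y>0$. For $\xi\in P$ it covers the whole separatrix.*

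(b) *The length of $c(\{\xi\}\times[0,y])$ tends to $0$ as $y\to0$, uniformly in $\xi$.*

(c) *On $\{y>0\}$, the map $c$ is a closed embedding into $B$, and $c(\{0<y<3\rho\})$ is open. If $c(\xi_k,y_k)$ converges to a point of $W$, then $y_k\to0$.*

*Proof.* Near $P\times\{0\}$ we have $f\gamma_\xi(s)=\gamma_{f\xi}(g_\xi(s))$, where $\partial_sg_\xi$ is continuous and at least $\lambda^{-1}$. Extend this derivative from a smaller neighbourhood to a bounded continuous function on $\Sigma\times[0,\infty)$ that is at least $\lambda^{-1}$. Integration gives a homeomorphism $(\xi,s)\mapsto(f\xi,g_\xi(s))$ of $\Sigma\times[0,\infty)$.

The strip between $\{s=1\}$ and its image is a fundamental domain in $\{s>0\}$. Map it onto $\Sigma\times[1,2]$, affinely on fibres, and extend equivariantly. This gives a fibre coordinate $y$ in which the homeomorphism becomes $(\xi,y)\mapsto(f\xi,2y)$.

Define $c(\xi,y)=\gamma_\xi(s(\xi,y))$ on $\mathcal B=\{\rho_0>a,\ y<b\}$, with $a$ large and $b$ small. If $6a\theta<b$, every orbit in $\{y\le3\rho\}$ meets $\mathcal B$, and it does so in an interval of times. So $c$ has a unique continuous equivariant extension to $\{y\le3\rho\}$. It satisfies (a).

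Statement (b) holds over each compact set $\{\rho\ge\varepsilon\}$ by continuity. If $\rho(\xi)$ is small, the whole fibre over $\xi$ is a high backward iterate of a fibre over the compact set $\{1\le\rho\le2\}$, and so is short by (1). This proves (b).

For injectivity, choose $\varepsilon$ so that depth exceeds $2\varepsilon$ on $\{\rho_0\ge1\}$. Choose $y_1$ so that the arcs in (b) have length less than $\varepsilon$ for $y\le2y_1$. Decrease $\theta$ until $3\theta\le y_1$; this only restricts $c$.

Suppose $c(\xi,y)=c(\zeta,\tilde y)$ with $\xi\ne\zeta$ and $y\ge\tilde y>0$. After iterating, $y_1\le y\le2y_1$, so $\rho_0(\xi)\ge1$. By unique integrability the two collar arcs meet from opposite directions. They form a gap of length less than $2\varepsilon$ with end $\xi$, a contradiction.

The part $\{1\le y\le2\}$ of the domain is compact, and $f$ acts properly on $B$. So $c$ is proper from $\{y>0\}$ to $B$. Also, for each $y_0>0$, the set $c(\{y\ge y_0\})$ has compact closure in $W^s(\Omega_0)$. Openness follows from invariance of domain. ∎

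Define the *inner collar* $O=c(\{0<y\le\rho\})$. If $I$ is a gap with ends $\xi,\zeta$, the collar fibres over $\xi$ and $\zeta$ are disjoint in the interior of $I$. The **middle arc** $m(I)$ is the closed subarc from $c(\xi,\rho(\xi))$ to $c(\zeta,\rho(\zeta))$. By Lemma 4(c), each point of $A_1$ lies in $K$, in $c(\{0<y<\rho\})$, or in the middle arc of a gap contained in $A$.

**Lemma 6 (shrinking).** *There is a continuous equivariant surjection $q:M\to M$ whose only non-singleton fibres are the arcs $m(J)$, where $J\subset A$ is a gap. It preserves every gap, fixes all points outside the gaps, and restricts to a homeomorphism of $V$.*

*Proof.* Fix an $f$-invariant Riemannian metric on $B$, lifted from $B/f$. Define $g:G\times[-2,2]\to B$ as follows.

- For $-2\le u\le-1$, put $g(\xi,u)=c(\xi,\frac{3+u}2\rho(\xi))$.
- On $[-1,1]$, traverse the middle arc at constant speed for the invariant metric.
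- For $1\le u\le2$, put $g(\xi,u)=g(\iota\xi,-u)$.

This map is continuous and equivariant, and identifies only $(\xi,u)$ with $(\iota\xi,-u)$. By invariance of domain it is a local homeomorphism on $G\times(-2,2)$.

Using the compact quotient $(\Sigma\setminus P)/f$, choose an invariant continuous function $\kappa_0:\Sigma\setminus P\to[0,1]$ with support in $G$ and with $\kappa_0^{-1}(1)=\Sigma_K\setminus P$. Put $\kappa=\kappa_0\cdot(\kappa_0\circ\iota)$ on $G$.

For $t\in[0,1]$, let $q_t$ be the odd self-map of $[-2,2]$ that is affine on $[0,1]$ and on $[1,2]$, with $q_t(1)=1-t$ and $q_t(2)=2$. Set
$$q(g(\xi,u))=g\big(\xi,q_{\kappa(\xi)}(u)\big),$$
and let $q$ be the identity elsewhere.

The set $g(\operatorname{supp}\kappa\times[-2,2])$ is the union of the iterates of a compact family of arcs in $B\cap N$. This union is locally finite in $B$, and $q$ is the identity on its frontier in $B$. So $q$ is continuous on $B$.

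The $k$-th iterates of these arcs shrink uniformly as $k\to\pm\infty$. Forwards this holds because they lie in $B$, and backwards it follows from (1). Hence $q$ is also continuous at the points of $M\setminus B$.

The fibres of $q$ are as stated. Since $M$ is compact and $q^{-1}(V)=V$, the bijection $q|_V$ is a homeomorphism. ∎

## 6. Extension over the attractor

**Proposition 7.** *Let $\varphi:V\to V'$ be an equivariant homeomorphism with $\varphi(\Gamma^s)=\Gamma'^s$. Suppose that $\varphi|_{\Gamma^s}$ extends to a homeomorphism $\bar\varphi:W\to W'$. Let $\mathcal O\subset V$ be an open invariant neighbourhood of $\Gamma^s$.*

*Then there is an equivariant homeomorphism $h:M\setminus R\to M'\setminus R'$ with $h(V)=V'$ and $h=\varphi$ on $V\setminus\mathcal O$. Moreover, to each $z\in V$ one can assign a point $\tilde z\in V$ so that*
$$\tilde z\in W^u(z),\qquad h(z)\in W^u(\varphi\tilde z),\tag{3}$$
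$$d(z,\tilde z)+d(hz,\varphi\tilde z)\to0\quad\text{as }d(z,R)\to0.\tag{4}$$

Properties (3) and (4) will let us extend over $R$ afterwards without losing the extension over $A$.

For the proof, apply Lemma 1 to $(f,\mathcal O)$ and to $(f',\varphi(\mathcal O))$. Write $z'=\bar\varphi(z)$ for $z\in W$.

### 6.1. Images of gaps

The map $\bar\varphi$ is equivariant and uniformly continuous on $W_+$, so it preserves forward asymptotic pairs. The same holds for its inverse. Hence it maps leaves onto leaves. By (B2), it does so homeomorphically for the leaf topologies.

Call boxes $U\subset M$ and $U'\subset M'$ *matched* if $\bar\varphi^{-1}(W'\cap U')\subset U$. Matched boxes exist around every pair $z,z'$. They have the following property.

> **(S)** If $U,U'$ are matched, $I\subset U\cap V$ is a gap and $\varphi(I)\subset U'$, then the endpoints of $\varphi(I)$ lie on two distinct plaques of $U'$. These plaques bound a slab containing the rest of $\varphi(I)$.

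Indeed, the endpoints of $I$ lie on distinct plaques of $U$. By (B2), $\bar\varphi^{-1}$ sends each plaque of $U'$ into a single plaque of $U$, so their images lie on distinct plaques. The rest of $\varphi(I)$ is connected and misses $W'$, so it lies in one slab.

By compactness, fix $\delta_0,\varepsilon_0>0$ such that every $z\in K$ has matched boxes $U,U'$ with these properties: $U$ contains the $\delta_0$-ball about $z$; $U'$ contains the closed $\varepsilon_0$-ball about $z'$; and the local unstable manifold
$$W^u_{\varepsilon_0}(z')=\{w:\ d(f'^{-j}w,f'^{-j}z')\le\varepsilon_0\ \text{for all }j\ge0\}$$
lies on the vertical of $U'$ through $z'$.

**Lemma 8.** *For every $\varepsilon>0$ there is $\delta>0$ such that every gap $I\subset V\cap\{\tau\ge0\}$ of length less than $\delta$ satisfies $\operatorname{diam}\varphi(I)<\varepsilon$.*

*Proof.* Let $L\ge1$ be a Lipschitz constant for $f'$. We may assume $L\varepsilon\le\varepsilon_0/2$. Suppose there are gaps $I_k\subset V\cap\{\tau\ge0\}$ with lengths tending to $0$ and $\operatorname{diam}\varphi(I_k)\ge\varepsilon$. They eventually lie in a compact neighbourhood of $W_+$ in $N$. By (1), the lengths of $f^{-j}I_k$ tend to $0$ uniformly in $j\ge0$.

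Let $m_k=\lfloor\min_{I_k}\tau\rfloor$. Let $j_k\in[0,m_k]$ be the largest integer with $\operatorname{diam}\varphi(f^{-j_k}I_k)\ge\varepsilon$. Since $\varphi$ is uniformly continuous on compact subsets of $V$, we have $m_k-j_k\to\infty$. Replace $I_k$ by $f^{-j_k}I_k$. Then
$$\varepsilon\le\operatorname{diam}\varphi(I_k)\le L\varepsilon,\qquad \operatorname{diam}f'^{-j}\varphi(I_k)<\varepsilon\quad(1\le j\le m_k-j_k).$$

Along a subsequence, $I_k$ converges to a point $z\in K$, and $\varphi(I_k)$ has a Hausdorff limit $X\ni z'$. The inequalities give $\operatorname{diam}X\ge\varepsilon$ and $X\subset W^u_{\varepsilon_0}(z')$. So $X$ lies on the vertical through $z'$.

By (S), $\varphi(I_k)$ lies between the plaques of its endpoints, and both endpoints converge to $z'$. So $X$ also lies in the plaque of $z'$. Hence $X=\{z'\}$, a contradiction. ∎

**Lemma 9.** *There is an equivariant homeomorphism $\Phi:\Sigma\to\Sigma'$, acting on feet by $\bar\varphi$, for which the following hold. The conclusions about sequences are for large $k$.*

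(a) *If $\xi_k\to\xi\in\Sigma_V$ and $s_k\to0^+$, then $\varphi\gamma_{\xi_k}(s_k)=\gamma_{\xi'_k}(s'_k)$ with $\xi'_k\to\Phi\xi$ and $s'_k\to0^+$.*

(b) *Let gaps $I_k\subset V$, with lengths tending to $0$, converge to $z\in W$. Let $u_k$ be an interior point of $I_k$. Then $\varphi(u_k)$ lies in a gap $I_k'$, and $I'_k\to\{z'\}$.*

(c) *If $J\subset A$ is a gap with ends $\xi,\zeta$, then $\Phi\xi,\Phi\zeta$ are the ends of a gap $J'\subset A'$. If $u_k$ is an interior point of a gap $I_k\subset V$ whose ends converge to those of $J$, then $\varphi(u_k)$ lies in a gap whose ends converge to those of $J'$.*

*Proof.* Let $\xi\in\Sigma_V$ have foot $x$. A small open half-box at $x$ on the side $\xi$ is connected and misses $W$. Its image therefore lies in a slab adjacent to $\varphi(x)$. Let $\Phi\xi$ be the direction at $\varphi(x)$ pointing into that slab. This defines an equivariant homeomorphism $\Sigma_V\to\Sigma'_{V'}$ satisfying (a).

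For (b), iterate so that $\tau(z)>0$. Lemma 8 gives $\varphi(I_k)\to\{z'\}$. By (S), $\varphi(u_k)$ lies in a slab whose two boundary plaques converge to the plaque of $z'$. Let $I'_k$ be the closed vertical segment of this slab through $\varphi(u_k)$.

Now let $J$ be as in (c), with endpoints $a,b$. Take $\delta$ from Lemma 8 for $\varepsilon=\varepsilon_0/2$. Replacing $J$ by a backward iterate, we may assume that all $f^{-j}J$, $j\ge0$, have length less than $\min(\delta,\delta_0)$. Let $I_k\subset V$ be gaps with ends $\xi_k\to\xi$ and $\zeta_k\to\zeta$. Such gaps exist because $\Sigma_V$ is dense.

For each fixed $j\ge0$, Lemma 8 gives $\operatorname{diam}f'^{-j}\varphi(I_k)<\varepsilon_0/2$ for large $k$. Take the matched boxes $U,U'$ chosen for $a$. Then $\varphi(I_k)\subset U'$ for large $k$, and these sets accumulate only on $W^u_{\varepsilon_0}(a')$. In particular, $b'$ lies on the vertical through $a'$.

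The endpoints of $\varphi(I_k)$ converge to $a'$ and $b'$ in the leaf topology. By (S), the plaques of $a'$ and $b'$ bound a slab $S$ containing the interior of $\varphi(I_k)$. The vertical segment $J'$ from $a'$ to $b'$ is thus a gap in $A'$. The vertical segments of $S$ through the points $\varphi(u_k)$ converge to $J'$. The elements $\Phi\xi_k$ and $\Phi\zeta_k$ point into $S$, so they converge to the ends of $J'$.

These limits do not depend on the chosen sequence. By Lemma 4(c), $\Phi$ therefore extends continuously to a map $\Sigma\setminus P\to\Sigma'\setminus P'$ satisfying (c). By symmetry the extension is a homeomorphism.

Each component of $\Sigma$ has dimension $n-1\ge2$, so it stays connected when its periodic point is removed. On this punctured component, $\Phi$ takes values in a single component of $\Sigma'$ and is a copy of $\bar\varphi$. Hence $\Phi$ extends over $P$. ∎

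### 6.2. Inserting the collars

Choose $\rho_0$ for $f$ and put $\rho_0'=\rho_0\Phi^{-1}$. Apply Lemma 5 to both diffeomorphisms with the same $\theta$, so that $\rho'\Phi=\rho$. Define $r:B\setminus O\to B$ by
$$r\big(c(\xi,t\rho(\xi))\big)=c\big(\xi,(2t-2)\rho(\xi)\big)\qquad(\xi\notin P,\ 1<t\le2),$$
and let $r$ be the identity elsewhere. By Lemma 5(c), it restricts to a homeomorphism $(B\setminus O)\cap V\to B\cap V$. It keeps each point of a gap in that gap. Define $r'$ in the same way.

Define an equivariant bijection $\psi:V\to V'$ by
$$\psi(z)=\begin{cases}\varphi(z),&z\in\Gamma^s,\\ c'(\Phi\xi,y),&z=c(\xi,y)\in O\cap V,\\ r'^{-1}\varphi r(z),&z\in(B\setminus O)\cap V.\end{cases}$$
The same construction applied to $\varphi^{-1}$ gives $\psi^{-1}$.

**Lemma 10.** *The map $\psi$ is a homeomorphism. Let $z_k\in V$ converge to $z\in A_1$. If $z\in m(J)$ for a gap $J\subset A$, then $\psi(z_k)$ accumulates only on $m(J')$. Otherwise $\psi(z_k)$ converges to a point of $A_1'$ that depends only on $z$.*

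*Proof.* Let $z_k\in V$ converge to $z\in V\cup A_1$. We consider all possible positions of $z$, passing to subsequences freely.

**Case 1: $z\in W$.** We show that $\psi(z_k)\to z'$. This is clear if $z_k\in\Gamma^s$.

If $z_k=c(\xi_k,y_k)\in O$, then $y_k\to0$ by Lemma 5(c). By Lemma 5(b), the feet $x_k$ of $\xi_k$ converge to $z$, and $d(\psi z_k,\bar\varphi x_k)\to0$. The claim follows.

Suppose $z_k\in B\setminus O$. In a box at $z$, follow the vertical from $z_k$ towards the plaque of $z$ until it first meets $W$. This gives $z_k=\gamma_{\xi_k}(s_k)$ with $\xi_k\in\Sigma$ and $s_k\to0$.

If the depths of the $\xi_k$ were bounded below, Lemma 4(a) would put the $\xi_k$ in a compact subset of $\Sigma$. Their inner collar fibres would then have lengths bounded below, forcing $z_k\in O$. So the depths tend to $0$, and $z_k$ lies in a gap $I_k$ whose length tends to $0$. Apply Lemma 9(b) with $u_k=r(z_k)$. Since $\psi(z_k)$ lies in the same gap as $\varphi(u_k)$, it converges to $z'$.

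**Case 2: $z=c(\xi,y)$ with $0<y<\rho(\xi)$.** Then $\psi(z_k)\to c'(\Phi\xi,y)$ by Lemma 5(c). If $z\in A_1$, this limit lies in $A'_1$.

**Case 3: $z\in(B\setminus O)\cap V$.** This set is open, and $\psi$ is continuous on it.

**Case 4: $z=c(\xi,\rho(\xi))$ with $\xi\in\Sigma_V$.** Only $z_k\notin O$ needs an argument. Then $r(z_k)=c(\xi_k,y_k)$ with $\xi_k\to\xi$ and $y_k\to0$. By Lemma 9(a), $\varphi r(z_k)=c'(\xi'_k,y'_k)$ with $\xi'_k\to\Phi\xi$ and $y_k'\to0$. Hence $\psi(z_k)\to c'(\Phi\xi,\rho'(\Phi\xi))=\psi(z)$.

**Case 5: $z\in m(J)$ for a gap $J\subset A$.** Then $z_k$ lies in a gap $I_k\subset V$ whose ends converge to those of $J$. If $z_k\in O$, then $z$ is an endpoint of $m(J)$, and $\psi(z_k)$ converges to the corresponding endpoint of $m(J')$.

If $z_k\notin O$, apply Lemma 9(c) with $u_k=r(z_k)$. It puts $\psi(z_k)$ in the interior of a gap $I'_k$ whose ends converge to those of $J'$. Since $\psi(z_k)\notin O'$, we have $\psi(z_k)\in m(I'_k)$, and $m(I'_k)\to m(J')$.

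Cases 1–4 show that $\psi$ is continuous on $V$. By symmetry, so is $\psi^{-1}$. Cases 1, 2 and 5 cover $A_1$. ∎

### 6.3. Proof of Proposition 7

Take $q$ and $q'$ from Lemma 6, and define the equivariant homeomorphism
$$h=q'\circ\psi\circ q^{-1}:V\to V'.$$

Let $z_k\in V$ converge to $z\in A_1$. The points $q^{-1}(z_k)$ accumulate only on $q^{-1}(z)$. This fibre is either a middle arc $m(J)$ with $J\subset A$, or a single point of $A_1$ outside all such arcs. Since $q'$ collapses $m(J')$, Lemma 10 shows in both cases that $h(z_k)$ converges to a point of $A'_1$ depending only on $z$.

As $V$ is dense, $h$ extends continuously to $V\cup A_1$. By symmetry the extension is a homeomorphism onto $V'\cup A'_1$. It equals $\bar\varphi$ on $W$, so it maps $B$ onto $B'$.

The components of $B$ are the punctured basins of the sink points. So $h$ induces an equivariant bijection $\Omega_0\to\Omega'_0$, by which we extend it. A sequence in $B$ tending to a sink has the form $f^{m_k}w_k$, with $m_k\to\infty$ and $w_k$ in a compact subset of $B$. Its image $f'^{m_k}h(w_k)$ tends to the corresponding sink. The same holds for $h^{-1}$. Thus $h:M\setminus R\to M'\setminus R'$ is a homeomorphism.

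If $z\in V\setminus\mathcal O$, then $z\notin N$ and $\varphi(z)\notin N'$, so $h(z)=\varphi(z)$.

Finally, let $z\in V$ and $v=q^{-1}(z)$. Define $\tilde z$ to be $v$ if $v\in\Gamma^s$, the foot of $\xi$ if $v=c(\xi,y)\in O$, and $r(v)$ otherwise. Then $z$ is joined to $\tilde z$, and $\varphi(\tilde z)$ to $h(z)$, by at most two arcs each. This gives (3).

Each of these arcs lies in a collar fibre over $\Sigma\setminus P$, in an arc $g(\{\xi\}\times[-2,2])$ with $\xi\in\operatorname{supp}\kappa$, or in a primed counterpart. All of these are iterates of arcs from a fixed compact family in $N$ or $N'$. Such an iterate can approach $R$ or $R'$ only if its exponent tends to $-\infty$, and then its length tends to $0$ by (1). Since $\tau'\varphi-\tau$ is bounded, this gives (4). ∎

## 7. Proofs of the main results

**Proof of Theorem B.** Let $\varphi$ be an equivalence of full schemes. Apply Lemma 3 to $f,f'$ and to their inverses. It extends $\varphi|_{\Gamma^s}$ to $W$ and $\varphi|_{\Gamma^u}$ to $W^u(\Omega_{n-1})$. Proposition 7 then gives a conjugacy
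$$h_1:M\setminus R\to M'\setminus R'.$$

By (3), $h_1(\Gamma^u)=\Gamma'^u$. By (3) and (4), $h_1|_{\Gamma^u}$ has the same limits as $\varphi|_{\Gamma^u}$ at the points of $W^u(\Omega_{n-1})\cap R$. So it extends to a continuous bijection $W^u(\Omega_{n-1})\to W^u(\Omega'_{n-1})$. This bijection is proper because $\tau'h_1-\tau$ is bounded on $V$, so it is a homeomorphism.

We may therefore apply Proposition 7 to $f^{-1}$, $f'^{-1}$ and $h_1|_V$. This gives a conjugacy
$$h_2:M\setminus A\to M'\setminus A'.$$
For this application, (4) says that $d(z,\tilde z)+d(h_2z,h_1\tilde z)\to0$ as $z\in V$ approaches $A$. Hence $h_2(z)\to h_1(a)$ whenever $z\to a\in A$.

The map equal to $h_1$ on $A$ and to $h_2$ elsewhere is thus a continuous equivariant bijection $M\to M'$. By compactness it is a conjugacy. It equals $\varphi$ on $V\setminus\mathcal O$. ∎

**Proof of Theorem A.** Combine Lemma 2 with Theorem B. ∎

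**Proof of Corollary C.** (1) Let $\Lambda$ be a basic set of index 1. It cannot be a one-dimensional repeller, since a repeller contains its stable manifolds. If $\Lambda$ is a one-dimensional attractor, then $W^u(\Lambda)=\Lambda$. If $\dim\Lambda=0$, then $W^u(\Lambda)$ is a countable union of products of a zero-dimensional compact set with a closed interval. The countable sum theorem [HW] gives $\dim A\le1$. The same holds for $R$.

(2) If $V$ is not dense, we may assume, after possibly inverting $f$, that $A$ has interior. The union of the basins of the repelling basic sets is dense [B], so one of these basins meets $A$. The corresponding repeller $\Lambda$ has index 1 and contains its two-dimensional stable manifolds. If $\dim\Lambda=2$, it is a contracting repeller. If $\dim\Lambda=3$, it is a basic set with interior, so $\Lambda=M$ and $f$ is Anosov. ∎

## 8. The hypotheses cannot be dropped

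**The dimension hypothesis.** Let
$$M_\pm=(\mathbb T^2\times\mathbb R)\big/\big((x,t+1)\sim(\pm x,t)\big),\qquad f_\pm(x,t)=(Lx,g(t)).$$
Here $L$ is a hyperbolic toral automorphism. The map $g$ lifts a north–south circle diffeomorphism, with sinks at $\mathbb Z$ and sources at $\mathbb Z+\frac12$.

Both maps lie in $\mathcal S_3$, and $A$ and $R$ are tori. In both cases $V=\mathbb T^2\times\big((0,\frac12)\cup(\frac12,1)\big)$, with the same dynamics and the same leaves. But $b_1(M_+)=3$ and $b_1(M_-)=1$. So when $\dim(A\cup R)=n-1$, the dynamics on $V$ and its two laminations need not even determine $M$. Additional data, such as that in Theorem B, is needed.

**The index hypothesis.** The two-component unlink with framings $(1,1)$ and $(1,-1)$ gives handle decompositions of $\mathbb{CP}^2\#\mathbb{CP}^2$ and $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$. The time-one maps of the associated gradient flows are Morse–Smale. Each has one sink, one source and two saddles of index 2.

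Let $A$ be the sink, and let $R$ be the union of the source and the stable manifolds of the saddles. Then $\dim(A\cup R)=2=n-2$. For both maps, $V=S^3\times\mathbb R$, the map is a translation, and the unstable manifolds of the saddles meet $V$ in $(\text{unlink})\times\mathbb R$. So the schemes are equivalent. The manifolds have signatures $2$ and $0$, so they are not homeomorphic.
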